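# Exact high-temperature thermodynamics of the arithmetic Ising model in infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the high-temperature free energy, entropy and sublattice densities of the arithmetic Ising model (AIM) on $\mathbb Z^d$, $d\ge3$. A single asymptotically exact formula covers the gas, the onset of the checkerboard solid, and the critical window between them. The solid has more entropy than the gas it replaces, and the transition temperature diverges like $(d-\mu/U)^{-2}$. On the square lattice mean-field scaling fails: the density of the gas lies between constant multiples of $T^{0.568}$ and $T^{0.662}$, instead of growing like $T^{1/2}$.

*Introduction.—* Heating a system increases the weight of entropy in $F=E-TS$, and this normally destroys order. The opposite can happen when ordering one set of variables frees another set to fluctuate. If the local variables are unbounded, such *entropic order* can survive at all high temperatures [1].

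The AIM is a minimal model of this effect [2]. Using mean-field theory, a large-flavor expansion and simulations, Huang et al. argued that on the square lattice it orders at high temperature when $U>\mu/2$. They also noticed an emergent continuous symmetry at $T=\infty$, whose consequences for finitely many flavors they left open. Order has been proved for steeper interactions [3,4]. Ref. [3] also gives the order of growth of $Z$ on a fixed finite graph and treats $U\gg\mu$ by a Peierls argument, but leaves $U\ll\mu$ undecided.

Dhochak, Kikuchi and Singh [5] asked how the free energy and entropy depend on temperature. They wrote the partition function as an exponentiated differential operator acting on a product, and evaluated it for the $2\times2$ lattice. A finite system has no phase transition, so the question remained open in the thermodynamic limit.

We answer it there, at high temperature and for a single flavor. We compare the AIM with a continuous model in which the symmetry of [2] is exact, and then determine how the symmetry is lifted.

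*Computation.—* On a torus with $N=L^d$ sites, $L$ even, let
$$H=U\sum_{\langle xy\rangle}n_xn_y+\mu\sum_xn_x,\qquad n_x\in\{0,1,2,\dots\},$$
with each edge counted once and $\mu>0$. As in [5] we set $U=1$. Write
$$\beta=1/T,\qquad \nu=\mu-d,\qquad p=\lim_{L\to\infty}N^{-1}\ln Z.$$
The free energy per site is $f=-Tp$. The entropy per site of a periodic Gibbs state is $s=p+\beta\langle H\rangle/N$; it equals $-\partial_Tf$ wherever that derivative exists. Let $A,B$ be the even and odd sublattices, and let $\rho_A\ge\rho_B$ be their densities in the Gibbs state that most favors $A$. The main result is the following.

**Theorem 1.** *Let $d\ge3$. There are constants $p_0\in\mathbb R$ and $a,b>0$, depending only on $d$, with the following property. Put*
$$X=\max\Big\{\sqrt\beta,\,-\frac{a\nu}{2b}\Big\},\qquad \Omega=X(X+|\nu|).$$
*As $X\to0$, uniformly for bounded $\mu$,*
$$-\beta f=\tfrac12\ln T+p_0+\Big(\frac d4+\frac b2\Big)\beta-a\nu X-bX^2+o(\Omega),\tag{1}$$
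$$s=\tfrac12\ln(eT)+p_0-\tfrac12a\nu X+o(\Omega),\tag{2}$$
$$\rho_{A,B}=aT\big(X\pm\sqrt{X^2-\beta}\,\big)+o(TX).\tag{3}$$

Two further results describe the square lattice and the disordered region.

**Theorem 2.** *Let $d=2$ and fix $\mu>2$. Put $\omega_1=\pi/(2\pi+1)$ and $\omega_2=\pi/(2\pi+3)$. There is a constant $p_0$ such that, for large $T$,*
$$cT^{-\omega_1}\le\tfrac12\ln T+p_0+\beta f\le CT^{-\omega_2},\qquad cT^{1-\omega_1}\le\langle n_x\rangle\le CT^{1-\omega_2},$$
*and $s=\frac12\ln(eT)+p_0+O(T^{-\omega_2})$. The constants $c,C>0$ may depend on $\mu$.*

**Theorem 3.** *In every dimension and at every temperature, the Gibbs state is unique if*
$$d-\mu<\sqrt{d^2+2dT}-2T\operatorname{arsinh}\sqrt{d/(2T)}.\tag{4}$$

**Remark.** The constants are the pressure and two moments of a parameter-free random field; see Proposition 2 and (10). We do not have closed forms for them.

We begin with standard facts and then assemble the proofs from seven propositions. Put
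$$\varepsilon=\sqrt\beta,\qquad m_x=n_x+\tfrac12,\qquad w_x=\beta\Big(\nu+\sum_{y\sim x}m_y\Big)\ge\beta\mu,$$
$$\ell(w)=\ln\frac{2\sinh(w/2)}w,\qquad \kappa(w)=\frac w2\coth\frac w2=1+w\ell'(w).$$
The function $\ell$ is convex, $\ell(w)\sim w^2/24$ at zero, and $0\le\ell'\le\min(w/12,1/2)$. Given all other variables, $n_x$ is geometric with ratio $e^{-w_x}$, so
$$\langle m_x\mid\text{rest}\rangle=\kappa(w_x)/w_x.\tag{5}$$

In particular, deleting an edge changes $\ln Z$ by a bounded amount. Hence $p$ exists, and in a box of side $L$ any Gibbs state has relative entropy $O(L^{d-1})$ with respect to the torus measure. Let $p[\Phi]$ be the pressure after adding to $\beta H$ a periodic sum $\Phi$ of local terms of at most linear growth. In every periodic Gibbs state, the entropy inequality gives
$$p[\Phi]-p\ge-\langle\Phi\rangle/N.\tag{6}$$

The model is monotone for the order that increases $n$ on $A$ and decreases it on $B$. As for the hard-core gas [6], there is therefore a maximal Gibbs state $\langle\cdot\rangle_+$. It is the limit along any exhausting sequence of domains whose outer boundary consists of empty $B$ sites. It is tail trivial and invariant under parity-preserving lattice symmetries. Its translate by one step is the minimal state, so the Gibbs state is unique exactly when $\rho_A=\rho_B$.

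Our first step replaces the sums by integrals. For $\xi_x>0$ and $e=\langle xy\rangle$, write
$$c_e=\xi_x\xi_y,\qquad h_x=\sum_{y\sim x}\xi_y,\qquad u_x=\ln\xi_x,\qquad t_e=\ln c_e.$$

**Proposition 1.** *Let $\Phi=(\alpha-\nu)\beta\sum m_x+\tau\sum(\kappa(w_x)-1)$, with $\mu,\alpha,\tau$ bounded, and let*
$$v(w)=\frac{\alpha w}{2d}+\ell(w)+\tau(\kappa(w)-1).$$
*Then*
$$Z[\Phi]=T^{N/2}e^{N\beta(2\mu-d)/4}\int d\xi\,\exp\Big(-\sum_ec_e-\sum_xv(\varepsilon h_x)+\mathcal R\Big),$$
*where $|\mathcal R|\le C\beta\sum_x(\varepsilon h_x+\beta+|\alpha|)$. A further function of $n$ may be inserted on both sides, with $n_x=\lfloor\xi_x/\varepsilon\rfloor$.*

**Proof.** We have $H=\sum m_xm_y+\nu\sum m_x-N(2\mu-d)/4$. Write $\xi_x=\varepsilon(m_x+\theta_x)$ with $|\theta_x|\le\frac12$, and put $w_x^0=\beta\sum_{y\sim x}m_y$. For any $G\ge0$,
$$\varepsilon^N\sum_ne^{-\beta\sum m_xm_y}G(n)=\int d\xi\,e^{-\sum c_e}\frac{G(n)}{I(n)},\qquad I(n)=\int d\theta\,e^{-\sum\theta_xw^0_x-\beta\sum\theta_x\theta_y}.$$
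Without the last term in its exponent, $\ln I$ equals $\sum\ell(w_x^0)$, and the $\theta_x$ are independent with means $-\ell'(w^0_x)$. The Jensen and bounded-difference inequalities then give
$$\ln I=\sum_x\ell(w_x^0)-\beta\sum_{\langle xy\rangle}\ell'(w_x^0)\ell'(w_y^0)+O(\beta^2N).$$
The middle term is $O(\beta\sum w^0_x)$. Both $w_x$ and $w^0_x$ equal $\varepsilon h_x+O(\beta)$, and $\ell',\kappa'$ are $O(w)$. Finally, $\beta\sum m_x=\sum\varepsilon h_x/(2d)+O(\beta N)$. ∎

Let $\Pi(v)$ be the pressure of this integral with $\mathcal R$ omitted. Bounds on it will refer to the upper or lower limit as appropriate.

The measure $e^{-\sum c_e}d\xi$ is invariant under $\xi_x\mapsto\lambda^{\sigma_x}\xi_x$, where $\sigma=1$ on $A$ and $\sigma=-1$ on $B$. This is the continuous symmetry. We regulate it by $\eta\in(0,1]$. Let $P(k,\eta)$ be the pressure of
$$\exp\Big(-\sum c_e-\eta\sum\xi_x\Big)\prod_x\xi_x^{k-1}d\xi_x,$$
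and let $\mathbb E_{L,\eta}$ denote the normalized measure at $k=1$.

Conditionally, each $\xi_x$ has a gamma law of rate at least $\eta$. Deleting an edge again has bounded cost. The pressure therefore exists and does not depend on the shape of the torus, even if $k>0$ varies periodically with $x$. At $k=1$, the variable $\xi_x(h_x+\eta)$ is a standard exponential, so
$$2d\,\mathbb E_{L,\eta}c_e+\eta\,\mathbb E_{L,\eta}\xi_x=1.\tag{7}$$

**Proposition 2.** *The limit $P(k)=\lim_{\eta\downarrow0}P(k,\eta)$ is finite and convex, and $P(k)-\frac k2\ln k+\ln k$ is concave. Thus $P$ is $C^1$ and $0\le P''\le\frac1{2k}+\frac1{k^2}$ almost everywhere. We define $p_0=P(1)$.*

**Proof.** Restricting to $\xi\in[0,1]^N$ gives a lower bound uniform in $\eta$. For an upper bound, use the variables $u$. Each edge then carries the bounded, integrable weight $\exp(kt_e/2d-e^{t_e})$. Integrate along a spanning tree, bound the other edge weights by their supremum, and keep $\eta$ only at the ends of one edge. This gives $C^N\eta^{-k/d}$, so $P$ is finite. Convexity follows from Hölder's inequality.

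Let $\mathcal H(u)=\sum c_e+\eta\sum\xi_x-\sum u_x$, which is convex in $u$. By rescaling $\xi$, the partition function at $(k,\eta\sqrt k)$ equals $k^{kN/2}\int e^{-k\mathcal H}du$. The function $k\mathcal H(u/k)$ is jointly convex, so $k^N\int e^{-k\mathcal H}du$ is log-concave in $k$ by Prékopa's theorem. (This device appears in [7].) Let $L\to\infty$ and then $\eta\to0$. ∎

Next we need the chessboard estimate [8,9]. Suppose orthogonal families of equally spaced planes cut a torus into cells, and the measure is reflection positive in each plane. Then the expectation of a product of nonnegative cell functions is at most the product of their chessboard norms. The norm of a function is the expectation of the product of its reflections over all cells, raised to the power $1/\#\text{cells}$.

Our measures are reflection positive in the planes $x_i\in\mathbb Z$, and on suitable tori in the planes $x_1\pm x_i\in\mathbb Z$, because no edge crosses these planes. The folding argument below is modeled on [10].

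**Proposition 3.** *Let $d\ge2$, and let $j$ be finitely supported with $j_e>-1/(2d)$. Then*
$$\limsup_{L\to\infty}\ln\mathbb E_{L,\eta}\,e^{\sum j_et_e}\le\frac1d\sum_e\big[P(1+2dj_e,\eta)-P(1,\eta)\big].$$

**Proof.** A *pattern* $J$ assigns to each edge of $\{0,1\}^d$ one of the finitely many values of $j$. Extend it with period two, and let $P[J]$ be the pressure with the extra weight $\prod c_e^{J_e}$.

Share each factor $c_e^{j_e}$ equally among the $2^{d-1}$ unit cubes containing $e$. The chessboard estimate bounds the left side by $\sum_{\rm cubes}(P[J^{\rm cube}]-P(1,\eta))$, where $J^{\rm cube}$ is the restriction of $j$ to the cube. A cube has $d2^{d-1}$ edges, so it suffices to show that
$$\mathcal D(J):=P[J]-\operatorname{avg}_eP(1+2dJ_e,\eta)\le0.$$

Fix $i\ge2$. Take the torus with periods $L(e_1\pm e_i)$ and $Le_l$ for $l\ne1,i$. Cut it by the planes $x_1\pm x_i\in\mathbb Z$ and $x_l\in\mathbb Z$. The sites of a cell form the product of one edge of the $(1,i)$ plane with $\{0,1\}^{d-2}$. Share the edge factors among the cells as before.

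Reflecting one cell over the torus produces the pattern $J\circ F$. Here $F$ is one of the four parity-preserving maps that fold the $(1,i)$ unit square onto one of its sides. Each $F$ occurs for a quarter of the cells, so $P[J]\le\frac14\sum_FP[J\circ F]$. Averaged over $F$, every edge of the cube has exactly one preimage. Hence
$$\mathcal D(J)\le\tfrac14\sum_F\mathcal D(J\circ F).$$
If $J$ maximizes $\mathcal D$, so do all its folds. Folding onto the first axis for $i=2,\dots,d$ gives a constant pattern, for which $\mathcal D=0$. ∎

By Propositions 2 and 3, the laws of $(t_e)$ are tight. Let $Q$ be a subsequential limit, taken first as $L\to\infty$ through values eventually divisible by every integer, and then as $\eta\to0$. All later limits are along these sequences. The measure $Q$ is translation invariant. Put $\bar t_e=t_e-\mathbb E_Qt_e$.

**Proposition 4.** *(a) If $j$ is finitely supported with values in a fixed compact subset of $(-1/2d,\infty)$, then*
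$$\ln\mathbb E_Q\,e^{\sum j_e\bar t_e}\le\sum_e\big(3dj_e^2+C|j_e|^3\big).$$

*(b) If $G$ is bounded and $\lambda$-Lipschitz in the Euclidean norm of $(\sqrt{c_e})$, then*
$$\ln\mathbb E_{L,\eta}e^G\le\mathbb E_{L,\eta}G+\lambda^2/4.\tag{8}$$

*(c) $Q$ is ergodic under $2\mathbb Z^d$, and $\operatorname{Var}_Q\sum g_ec_e\le\sum g_e^2$ for finitely supported $g$.*

**Proof.** (a) Let $\eta\to0$ in Proposition 3. Applied to one edge with $j\to0^\pm$, the result gives $\mathbb E_Qt_e=2P'(1)$. Now expand $P$ using Proposition 2.

(b) We use the argument of Maurey [11]. We have
$$\mathcal H(u)+\mathcal H(u')-2\mathcal H\big(\tfrac{u+u'}2\big)\ge\sum_e\big(\sqrt{c_e}-\sqrt{c'_e}\big)^2\ge G(u)-G(u')-\lambda^2/4.$$
The Prékopa–Leindler inequality gives $\mathbb Ee^G\,\mathbb Ee^{-G}\le e^{\lambda^2/4}$. Apply Jensen's inequality to the second factor.

(c) By (8), spatial averages of bounded local Lipschitz functions have vanishing variance. This is ergodicity. The Hessian of $\mathcal H$ dominates $\sum c_e\,dt_e^2$, so the Brascamp–Lieb inequality [12] bounds the variance by $\sum g_e^2\,\mathbb Ec_e$. Use (7). ∎

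The measure $Q$ determines $\xi$ only up to the symmetry, and we now fix that freedom. Let $\chi_1$ be the uniform probability on a cube of even side $R$, and let $\chi(z)=\sum_y\chi_1(y)\chi_1(y+z)$. Define
$$u^R_x=u_x-\sum_z\chi(z)\sigma_zu_{x+z},\qquad h^R_x=\sum_{y\sim x}e^{u^R_y}.$$
Then $u_x^R+u^R_y=t_e-r_e$, where $r_e=\sum_z\chi(z)\sigma_zt_{e+z}$. We have $\sum\chi\sigma=0$ and $\sum\chi^2\le R^{-d}$. Part (a) therefore gives, for large $R$,
$$\mathbb E_Q\exp(R^{d/2}|r_e|)\le C.\tag{9}$$

**Proposition 5.** *For $d=2$ and large $R$, $\mathbb E_Qe^{u_0^R}\le CR^{3/\pi}$. For $d\ge3$, $e^{u^R_x}$ converges in $L^2(Q)$ to a stationary ergodic field $\hat\xi_x>0$ with $\hat\xi_x\hat\xi_y=c_e$. In both cases, for fixed large $R$, the variable $e^{u_0^R}$ has a bounded moment of order greater than one along our sequence of tori.*

**Proof.** Orient edges from $A$ to $B$. For every finitely supported flow $j$ with divergence $\delta_0-\chi$, we have $u_0^R=\sum j_et_e$ and $\sum j_e=\frac12$. In particular $u_0^R$ depends only on $t$.

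Let $j^R$ be the electrical current with this divergence. It is the difference between the unit current $j^\infty$ from $0$ to infinity and its convolution with $\chi$, and that convolution tends to zero uniformly. The lattice has no nonzero square-summable harmonic flow, so finite flows with the same divergence approximate $j^R$ in $\ell^2$. We may thus apply Propositions 3 and 4(a) to $qj^R$, provided its values stay above $-1/(2d)$ with a margin. The edges at the origin carry $j^\infty_e=+1/(2d)$, so only the other edges matter. We use standard facts on lattice Green functions [13].

For $d=2$, the maximum principle applied to increments of the potential kernel shows that $\sup|j^\infty_e|<\frac14$ over the other edges. So some $q>1$ is admissible. The asymptotics of the potential kernel give
$$\sum(j^R_e)^2=\frac{\ln R}{2\pi}+O(1),\qquad\sum|j_e^R|^3\le C.$$
Proposition 4(a) now gives the bound $CR^{3/\pi}$.

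For $d\ge3$, let $g$ be the Green function of simple random walk, so that $|j^\infty_e|=|g(x)-g(y)|/(2d)$. Superharmonicity gives $g(y)\ge g(x)/(2d)$ for neighbors. Away from the origin $g\le g(0)-1$, which is below $0.517$ for $d=3$ and below $0.24$ for $d\ge4$. Hence on the other edges
$$2d|j_e^\infty|\le\Big(1-\frac1{2d}\Big)(g(0)-1)<0.431,$$
and $q=11/5$ is admissible. Moreover $\|j^R-j^\infty\|_2^2=O(R^{2-d})$. By Proposition 4(a), $u_0^R$ converges in $L^2$ and $\mathbb E_Qe^{qu_0^R}$ stays bounded. Since $q>2$, the exponentials converge in $L^2$. Finally $r_e\to0$ by (9). ∎

Localization for even convex potentials was proved by other means in [14]; our edge potential is not even. For $d\ge3$ we now define, with $\hat h_0=\sum_{y\sim0}\hat\xi_y$,
$$a=\mathbb E_Q\hat\xi_0,\qquad b=\tfrac1{12}\mathbb E_Q\hat h_0^2.\tag{10}$$

The next proposition bounds $\Pi$ from below, using $e^{u^R}$ as a trial configuration.

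**Proposition 6.** *Let $d\ge2$, let $v$ be Lipschitz, and let $Y_A,Y_B>0$ satisfy $Y_AY_B=\beta$. For large $R$,*
$$\Pi(v)\ge p_0-CR^{-d}-\tfrac12\mathbb E_Q\big[v(Y_Ah_0^R)+v(Y_Bh_0^R)\big].$$

**Proof.** By the symmetry we may replace $\varepsilon\xi_x$ by $Y_A\xi_x$ on $A$ and by $Y_B\xi_x$ on $B$. Call the resulting perturbation $V(u)$, and put $K(u)=\sum c_e-\sum u_x$.

Change variables by $\mathcal Mu=(1-\lambda)u^R+\lambda u$, where $0<\lambda<1$. Jensen's inequality with respect to $\mathbb E_{L,\eta}$ gives
$$\ln\int e^{-K-V}du\ge\ln\int e^{-\mathcal H}du+\ln\det\mathcal M-\mathbb E_{L,\eta}\big[K(\mathcal Mu)-K(u)+V(\mathcal Mu)\big].$$
We estimate the terms in turn.

The eigenvalues of $\mathcal M$ are $1-(1-\lambda)\hat\chi(k)$. Here $0\le\hat\chi\le1$, the mean of $\hat\chi$ is $R^{-d}$, and $1-\hat\chi\ge c\min(1,R^2|k|^2)$. So $\lim N^{-1}\ln\det\mathcal M\ge-CR^{-d}$, uniformly in $\lambda$.

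By convexity, $K(\mathcal Mu)-K(u)\le(1-\lambda)\sum c_e(e^{-r_e}-1)$. By (9),
$$\mathbb E_Qc_e(e^{-r_e}-1)=-\mathbb E_Qc_er_e+O(R^{-d}).$$
Translation invariance gives
$$\mathbb E_Qc_er_e=\operatorname{Cov}_Q\Big(\sum_z\chi_1(z)\sigma_zc_{e+z},\ \sum_z\chi_1(z)\sigma_zt_{e+z}\Big).$$
This is $O(R^{-d})$ by Cauchy–Schwarz and Proposition 4(a),(c).

At fixed $\eta$, all moments of $u_0$ and $\xi_0$ are bounded in $L$. Together with Proposition 5, this shows that $\mathbb E_{L,\eta}|e^{(\mathcal Mu)_0}-e^{u_0^R}|\to0$ as $\lambda\to0$, uniformly in large $L$. Now let $L\to\infty$, then $\lambda\to0$, then $\eta\to0$. Propositions 3 and 5 supply the uniform integrability. ∎

For $d\ge3$ this bound is sharp.

**Proposition 7.** *Let $d\ge3$. In $v$ take $\alpha=\nu+\tau_1(X+|\nu|)+O(\beta)$ and $\tau=\tau_2$, where $|\tau_1|,|\tau_2|$ are below a small constant. Define*
$$\mathcal L(Y_A,Y_B)=\frac{a\alpha}2(Y_A+Y_B)+(1+2\tau_2)\frac b4(Y_A^2+Y_B^2),$$
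*and let $\mathcal L_*$ be its minimum over positive $Y_A,Y_B$ with $Y_AY_B=\beta$. Then $\Pi(v)=p_0-\mathcal L_*+o(\Omega)$ as $X\to0$.*

**Proof.** The ratio $\kappa''/\ell''$ is bounded, so $\frac12\ell''\le v''\le2\ell''$. Thus $v$ is convex. It satisfies $v\ge-CX^2$, because $\alpha\ge-CX$ and $\ell(w)\ge c\min(w,w^2)$. For $Y=O(X)$, dominated convergence gives
$$\mathbb E_Qv(Y\hat h_0)=a\alpha Y+(1+2\tau_2)\frac b2Y^2+o(X^2).\tag{11}$$
The minimizers of $\mathcal L$ are $O(X)$, and $|\mathcal L_*|\le C\Omega$. Proposition 6 with $R\to\infty$ now gives the lower bound on $\Pi$.

For the upper bound, fix $\gamma>0$ and tile the torus by cubes $\Lambda$ of even side $R$. Call a cube *good* if there is a configuration $\xi'$ on the cube and its neighbors such that:

- $\xi'$ has the same products $c_e$ as $\xi$;
- on each of $\Lambda\cap A$ and $\Lambda\cap B$, the empirical law of $(\xi'_x,h'_x)$ is at quadratic Wasserstein distance less than $\gamma$ from the law of $(\hat\xi_0,\hat h_0)$.

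This is an open condition on finitely many $t_e$. By the ergodic theorem, its $Q$-probability tends to one as $R\to\infty$. For any large $R$ we can therefore choose a local function $0\le G_\Lambda\le1$, Lipschitz in $(\sqrt{c_e})$, which equals one on bad cubes and has $\mathbb E_QG_\Lambda\le\gamma$.

Let $V_\Lambda=R^{-d}\sum_{x\in\Lambda}v(\varepsilon h_x)$. On a good cube, $\varepsilon\xi=Y_A\xi'$ on $A$ and $\varepsilon\xi=Y_B\xi'$ on $B$, for some $Y_AY_B=\beta$. Fix a large constant $K_0$. If $Y_A,Y_B\le K_0X$, then (11) and the Wasserstein bound give
$$V_\Lambda=\mathcal L(Y_A,Y_B)+O(\gamma\Omega)+o(\Omega).\tag{12}$$

The average of $v(Yh'_x)$ over either sublattice of the cube is convex in $Y$ and vanishes at $Y=0$. For small $\gamma$ and $X$, it is at least $cK_0\Omega$ at $Y=K_0X$, by (11). It is then at least that large for all greater $Y$. Choosing $K_0$ large, we obtain on good cubes
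$$V_\Lambda\ge\mathcal L_*+\Omega\qquad\text{if }\max(Y_A,Y_B)>K_0X.\tag{13}$$

On every cube $V_\Lambda\ge-CX^2$. Hence, for small $X$,
$$V_\Lambda\ge\mathcal L_*-C\gamma\Omega-C\Omega G_\Lambda\tag{14}$$
in all configurations, with $C$ independent of $\gamma$ and $R$.

Insert the regulator $\eta$. This shifts $\alpha$ by $\eta/\varepsilon$, which is negligible because $\eta\to0$ first. Apply (8) to $C\Omega R^d\sum_\Lambda G_\Lambda$, whose squared Lipschitz constant is at most $C_{R,\gamma}\Omega^2N$. We get
$$\Pi(v)\le p_0-\mathcal L_*+C\gamma\Omega+C_{R,\gamma}\Omega^2.$$
Let $X\to0$ and then $\gamma\to0$. ∎

**Proof of (1) and (2).** In terms of $X'=(Y_A+Y_B)/2\ge\sqrt\beta$,
$$\mathcal L=a\alpha X'+(1+2\tau_2)\,b\,(X'^2-\beta/2).$$
For $\alpha=\nu$ and $\tau_2=0$, the minimum is at $X'=X$. The error $\mathcal R$ in Proposition 1 amounts to a shift of $\alpha$ by $O(\beta)$ and a term $o(\Omega)$ per site. Put
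$$r=p-\tfrac12\ln T-p_0-\beta(2\mu-d)/4.$$
Propositions 1 and 7 give $r=-a\nu X-b(X^2-\beta/2)+o(\Omega)$. This is (1), since $\beta\nu=o(\Omega)$.

Turning on $\tau_1,\tau_2$ changes $\mathcal L_*$ by
$$\tau_1aX(X+|\nu|)+2\tau_2b(X^2-\beta/2)+O\big((\tau_1^2+\tau_2^2)\Omega\big)+o(\Omega).$$
Apply (6) with both signs of each $\tau_i$. Let $X\to0$ and then $\tau_i\to0$. Averaged over sites, in any periodic Gibbs state,
$$\beta\langle m\rangle=aX+o(X),\qquad\langle\kappa(w)-1\rangle=2b(X^2-\beta/2)+o(\Omega).\tag{15}$$
By (5), $\langle m_xw_x\rangle=\langle\kappa(w_x)\rangle$. Summing over $x$ determines the mean energy and gives the exact identity
$$s=\tfrac12\ln(eT)+p_0+r+\tfrac12\langle\kappa(w)-1\rangle+\tfrac12\beta\nu\langle m\rangle.\tag{16}$$
Substituting (15) proves (2). ∎

Two minima of $\mathcal L$ do not by themselves imply two Gibbs states, since distant regions might choose different minima. The following estimate excludes this. It combines the spectral representations from axis and diagonal reflections, in the spirit of [15].

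**Lemma.** *Let $d\ge3$, and let $F_x=F(n_x)$ with $0\le F\le M$. In $\langle\cdot\rangle_+$, the average of $F_x$ over either sublattice of a cube of even side $R$ has variance at most $C_dM^2R^{-1/2}$, for all $\beta$ and $\mu$.*

**Proof.** We treat $A$; the proof for $B$ is the same. Write $\operatorname{Cov}_+(F_0,F_x)=\int e^{ik\cdot x}d\Gamma(k)$ for $x\in A$. The measure $\Gamma$ has mass at most $M^2$. By tail triviality it has no atom on $\pi\mathbb Z^d$.

Let $z=2e_1$ or $z=e_1+e_i$. Taking symmetric domains shows that $\langle\cdot\rangle_+$ is reflection positive in the plane $z\cdot x=0$. Let $g$ be finitely supported on the $A$ sites of this plane. Then $\int|\hat g|^2e^{ink\cdot z}d\Gamma$ is a bounded sequence with positive semidefinite Hankel matrix. It therefore equals $\int_{[-1,1]}\lambda^{|n|}d\varrho(\lambda)$ for a positive measure $\varrho$.

Under $|\hat g|^2\Gamma$, the variable $q=k\cdot z$ is thus distributed as a mixture of atoms at $0,\pi$ and Poisson kernels $\mathcal P_\lambda(q)=(1-\lambda^2)/(1-2\lambda\cos q+\lambda^2)$. These satisfy $\sin^2q\,\mathcal P_\lambda(q)\le4\mathcal P_\lambda(q')$ for all $q,q'$.

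Translation of $k$ along $z$ leaves $\hat g$ unchanged. The vector $z$ and the $A$ sites of the plane generate a lattice containing $2\mathbb Z^d$. Consequently, sums of functions $|\hat g|^2\psi(q)$ with $\psi\ge0$ uniformly approximate every nonnegative continuous $\pi\mathbb Z^d$-periodic function. For every such periodic Borel set $E$ and every real $\theta$, it follows that
$$\Gamma(E)\,\inf_{k\in E}\sin^2(k\cdot z)\le4\,\Gamma(E+\theta z).$$

Take $E=\{\delta/2<|k_1|\le\delta,\ |k|_\infty\le\delta\}+\pi\mathbb Z^d$ with $\delta\le0.1$. First shift it by $\theta_1e_1$ with $\theta_1\in[\frac12,1]$, at a cost $C\delta^{-2}$. Then shift it successively by $\theta_i(e_1+e_i)$ with $\theta_i\in[0,1/d]$, for $i=2,\dots,d$. These shifts have bounded cost, since $k_1+k_i$ stays in $[0.3,2.2]$ modulo $\pi$. Averaging over all $\theta_i$ gives $\Gamma(E)\le CM^2\delta^{d-2}$.

Summing over coordinates and dyadic scales, the $\delta$-neighborhood of $\pi\mathbb Z^d$ has mass at most $CM^2\delta^{d-2}$. Outside it, the squared Fourier transform of the average over one coset of $2\mathbb Z^d$ in the cube is at most $C(R\delta)^{-2}$. Choose $\delta=R^{-1/2}$ and average over the cosets. ∎

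**Proof of (3).** Take $\tau_1=\tau_2=0$. Fix $M$ and a small $\delta>0$, and put
$$Y_\pm=X\pm\sqrt{X^2-\beta},\qquad F_x=\min(\beta m_x/X,M),\qquad\varphi(Y)=\mathbb E_Q\min(Y\hat\xi_0/X,M).$$
Let $\Psi_\Lambda$ be the indicator that the pair of sublattice averages of $F$ in $\Lambda$ is farther than $C_1\sqrt\delta$ from both $(\varphi(Y_+),\varphi(Y_-))$ and its transpose.

Consider a good cube with $Y_A,Y_B\le K_0X$. Its pair of averages equals $(\varphi(Y_A),\varphi(Y_B))+O(\gamma)+o(1)$. There are two cases.

- If $|X'-X|\le\delta X$, then $Y_A,Y_B$ lie within $C\sqrt\delta X$ of $Y_\pm$ in some order. So $\Psi_\Lambda=0$ when $C_1$ is large and $\gamma\le\delta$.
- Otherwise $\mathcal L\ge\mathcal L_*+c\delta^2\Omega-o(\Omega)$.

By (12) and (13), the bound (14) therefore remains true for $V_\Lambda-c\delta^2\Omega\Psi_\Lambda$. Thus the perturbation $\Phi=-c\delta^2\Omega R^d\sum_\Lambda\Psi_\Lambda$ raises the pressure by at most $C\gamma\Omega+o(\Omega)$. Choosing $\gamma\ll\delta^2$, we conclude from (6) that $\langle\Psi_\Lambda\rangle_+\le\frac12$ for small $X$.

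We may take $R$ so large that the variances in the Lemma are below $\delta$. The pair of means $(\langle F_A\rangle_+,\langle F_B\rangle_+)$ is then within $C\sqrt\delta$ of one of the two points. Maximality gives $\langle F_A\rangle_+\ge\langle F_B\rangle_+$, so it is within $C\sqrt\delta$ of $(\varphi(Y_+),\varphi(Y_-))$.

Let $X\to0$, then $\delta\to0$, then $M\to\infty$. This gives $\beta\rho_A\ge aY_+-o(X)$ and $\beta\rho_B\ge aY_--o(X)$. By (15), their sum is $2aX+o(X)$, so both are equalities. This completes Theorem 1. ∎

In two dimensions the field does not localize, and the powers change.

**Proof of Theorem 2.** Put $D(\eta)=p_0-P(1,\eta)$. Proposition 6 with linear $v$ and Proposition 5 give $D(\eta)\le CR^{-2}+C\eta R^{3/\pi}$. Optimizing in $R$,
$$D(\eta)\le C\eta^{2\omega_2}.\tag{17}$$

For a lower bound, let $\bar\xi=\mathbb E_{L,\eta}\xi_0$. Convexity in $k$ and the bounds in Proposition 2 give $\mathbb E_{L,\eta}u_0\ge-C$ for large $L$, and hence $\bar\xi\ge c$. We shift $u_x$ by $\sigma_x\zeta_x$, with a logarithmic profile as in [16]:
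$$\zeta_x=\frac2\pi\ln_+\frac R{\max(|x|,1)},\qquad R=(\eta\bar\xi)^{-1/2}\ge1.$$
The profile fits in the torus for large $L$. Apply Jensen's inequality to the shifted integral for $\bar\xi$. The terms linear in $\zeta$ cancel by (7). With $\phi(t)=e^t-1-t$, we obtain
$$\ln\bar\xi\ge-C+\zeta_0-\frac14\sum_{x\in A,\,y\sim x}\phi(\zeta_x-\zeta_y)-\eta\bar\xi\sum_x\phi(\sigma_x\zeta_x).$$
The first sum is $\frac4\pi\ln R+O(1)$ and the second is $O(R^2)$. Therefore $\bar\xi\ge cR^{1/\pi}$, that is, $\bar\xi\ge c\eta^{-1/(2\pi+1)}$. Integrating in $\eta$,
$$D(\eta')-D(\eta)\ge c\big(\eta'^{\,2\omega_1}-\eta^{2\omega_1}\big)\qquad(0\le\eta<\eta'\le1).\tag{18}$$

Since $0\le\ell(w)\le w/2$, Proposition 1 gives, for fixed $\nu>0$ and small $\beta$,
$$D(\varepsilon\nu/2)-C\beta\le-r(\nu)\le D(\varepsilon(\nu+3))+C\beta.$$
With (17) and (18), this proves the free energy bounds. For the density, use (6) to compare $\nu$ with $\nu/2$ and with $2\nu+8$. The first comparison gives $\beta\langle n\rangle\le C\beta^{\omega_2}$. The second gives
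$$(\nu+8)\beta\langle n\rangle\ge D(\varepsilon(\nu+4))-D(\varepsilon(\nu+3))-C\beta\ge c\beta^{\omega_1}.$$
The Gibbs state is unique by Theorem 3, which is proved independently below. The entropy follows from (16), because $0\le\kappa(w)-1\le w/2$. ∎

**Proof of Theorem 3.** Suppose $\Delta=\rho_A-\rho_B>0$. By maximality, the field $w_B$ at an odd site stochastically dominates the field $w_A$ at an even site. The function
$$\frac{\mathbb P_+(w_B>w)-\mathbb P_+(w_A>w)}{2d\beta\Delta}$$
is therefore a probability density in $w$. Denote its average by $[\,\cdot\,]$. Then $\langle\psi(w_B)-\psi(w_A)\rangle_+=2d\beta\Delta\,[\psi']$ for Lipschitz $\psi$.

Put $g(w)=\frac12\coth(w/2)$ and $W=-g'=g^2-\frac14$. By (5), the choice $\psi=g$ gives the difference $-\Delta$. The choice $\psi=\kappa$ gives $-\beta\nu\Delta$, because the terms $m_xm_y$ cancel. Hence
$$[W]=\frac T{2d},\qquad[\kappa']=\frac{d-\mu}{2d}.$$
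Regard $\kappa'=g-wW$ as a function of $W$. Its first derivative is $1/g-w$, and its second derivative is $1/(8g^3W)>0$. By Jensen's inequality, $(d-\mu)/2d$ is at least the value of $\kappa'$ at $W=T/2d$. This contradicts (4). ∎

**Remark.** Equality in (4) is the instability line of the uniform mean-field solution [2], which is thus a rigorous bound on the ordered region. The right side of (4) is positive, so there is no order when $U\ll\mu$, the case left open in [3].

*Thermodynamic quantities.—* Let $d\ge3$. For fixed $\mu>d$, Theorem 1 describes a gas with
$$\langle n_x\rangle\sim a\sqrt T,\qquad s=\tfrac12\ln(eT)+p_0-\frac{a(\mu-d)}{2\sqrt T}+o(T^{-1/2}).$$
The power $\sqrt T$ agrees with mean-field theory. The large-flavor saddle point of [2] gives the same power on the square lattice. Theorem 2 shows that this fails for the AIM itself, since $1-\omega_1>0.568$.

For $\mu$ slightly below $d$, define
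$$T_c=\frac{4b^2}{a^2(d-\mu)^2}.$$
Up to the errors in Theorem 1, the two branches are:

| | $T\le T_c$ | $T\ge T_c$ |
|---|---|---|
| $-\beta f-\frac12\ln T-p_0-\frac{d+2b}{4T}$ | $\dfrac{2b}{\sqrt{TT_c}}-\dfrac bT$ | $\dfrac b{T_c}$ |
| $s-\frac12\ln(eT)-p_0$ | $\dfrac b{\sqrt{TT_c}}$ | $\dfrac b{T_c}$ |
| $\rho_A-\rho_B$ | $0$ | $2aT\sqrt{\dfrac1{T_c}-\dfrac1T}$ |

Above $T_c$, the entropy of the solid exceeds the continuation of the gas branch by
$$b\Big(\frac1{T_c}-\frac1{\sqrt{TT_c}}\Big)>0.$$
Its energy is also higher, so the solid wins by entropy alone. This is the enhancement that [5] set out to verify.

The right side of (4) decreases in $T$ and is asymptotic to $\sqrt{2d^3/(9T)}$. So for every $\gamma>0$, once $d-\mu>0$ is small enough, the Gibbs state is unique for
$$T\le(1-\gamma)\frac{2d^3}{9(d-\mu)^2},$$
and there is checkerboard order for all $T\ge(1+\gamma)T_c$. The transition temperature therefore diverges with exponent exactly two.

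Two points remain open. Between the mean-field bound and $T_c$, we prove only that $\rho_A-\rho_B=o(\sqrt T)$, not that it vanishes. On the square lattice, we bound the anomalous exponent from both sides but do not determine it.
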